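\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,twoside,centering]{geometry}
\usepackage{amssymb}

\title{Non-degenerate potentials on almost all quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

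\begin{document}

\begin{abstract}
We determine all the non-degenerate potentials, over an arbitrary field, on a
class of quivers which has density one among the quivers with any given number
of vertices. On these quivers a potential is non-degenerate precisely when its
restrictions to the oriented triangles are. On a triangle, the question is
decided by three representations of Kronecker quivers built from a cubic term.

It follows that almost every quiver carries an explicit cubic potential, with
coefficients $0$ and $1$, which is non-degenerate over every field. For almost
every quiver, two mutations suffice to test non-degeneracy, and the
non-degenerate potential is unique only if the quiver is acyclic.
\end{abstract}

\maketitle

\section{Introduction}

Mutation of quivers without loops and $2$-cycles is the operation that drives
the cluster algebras of Fomin and Zelevinsky~\cite{FZ02}. Derksen, Weyman and
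Zelevinsky~\cite{DWZ08} lifted it to quivers with potentials. In their setting a
$2$-cycle created by a mutation disappears only if the potential has a term
that cancels it, and a potential is called \emph{non-degenerate} if no sequence
of mutations leaves a $2$-cycle behind. These are the potentials that are needed
to categorify a cluster algebra~\cite{Amiot09} and to study it by means of
representations~\cite{DWZ10}.

Each sequence of mutations imposes its own condition on the potential. Every
such condition holds generically, so all of them can be met when the ground
field is uncountable~\cite[Corollary~7.4]{DWZ08}. This argument exhibits no
potential, and it gives no information over $\bQ$ or over a finite field. Two
basic questions, recalled in the introduction of~\cite{Ladkani23}, are thus how
to write down a non-degenerate potential on a given quiver, and whether it is
unique up to right equivalence.

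Explicit non-degenerate potentials are known for the quivers that are mutation
equivalent to acyclic ones~\cite{DWZ08}, for triangulated
surfaces~\cite{Labardini09,Labardini16}, for reduced words in Coxeter
groups~\cite{BIRS11}, for some McKay and del Pezzo quivers~\cite{dTVdB13}, for
the Kontsevich--Soibelman class~\cite{Ladkani13} and for the exceptional quiver
$X_7$~\cite{Ladkani23}. Uniqueness has been studied
in~\cite{GLS16,Ladkani13,Ladkani23}, and Hua and Zhou~\cite{HZ26} have recently
proved that a quiver has at most one rigid potential, up to right equivalence,
over an algebraically closed field of characteristic zero. The proofs of
non-degeneracy in these works rely on rigidity, on a finite mutation class, or
on a Calabi--Yau algebra coming from geometry.

In this paper we answer both questions for almost all quivers and over all
fields. To state the results, call a quiver without loops and $2$-cycles
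\emph{abundant} if any two of its vertices are joined by at least two arrows. A
\emph{triangle} is a full subquiver on three vertices which contains an oriented
cycle, and its \emph{sides} are the three numbers of parallel arrows. We say
that an abundant quiver is \emph{robust} if the sides $a,b,c$ of each of its
triangles satisfy
\begin{equation} \label{e:markov}
a^2+b^2+c^2-abc \leq 4 .
\end{equation}
By~\cite{BBH11}, this means that no triangle is mutation equivalent to an
acyclic quiver.

\begin{thm} \label{t:A}
A potential on a robust quiver, over any field, is non-degenerate if and only if
its restriction to every triangle is non-degenerate.
\end{thm}

This is part of Theorem~\ref{t:local}. Our next result settles the case of a
triangle. Call a triangle with sides $a \leq b \leq c$ \emph{balanced} if
$a \geq 2$ and $c \leq (a-1)b$. Every triangle of a robust quiver can be mutated
to a balanced one. The cubic term of a potential on a triangle is a tensor with
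three factors. By taking any one of the factors as the space of arrows, we may
read it as a representation of a Kronecker quiver.

\begin{thm} \label{t:B}
A potential on a balanced triangle is non-degenerate if and only if none of the
three Kronecker representations defined by its cubic term has a non-zero
preprojective or preinjective summand.

Consequently, non-degeneracy on a robust quiver depends only on the cubic term
and is a Zariski open condition on it.
\end{thm}

The two statements appear as Theorem~\ref{t:triangle} and Theorem~\ref{t:open}.
They make it easy to produce potentials. Given a balanced triangle $\Delta$ with
sides $a \leq b \leq c$, label its arrows by $x_i$ ($i \in \bZ/a\bZ$),
$y_j$ ($0 \leq j<b$) and $z_p$ ($0 \leq p<c$), and set
\begin{equation} \label{e:wDelta}
w_\Delta = \sum_{p=0}^{c-1} x_{j+t}\, y_j\, z_p ,
\qquad \text{where $p=tb+j$ with $0 \leq j<b$.}
\end{equation}
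Here the three arrows of each term are multiplied in the order that makes them a
cycle.

\begin{thm} \label{t:C}
Let $Q$ be a robust quiver.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
There is a cubic potential on $Q$ with integer coefficients which is
non-degenerate over every field. If all the triangles $\Delta$ of $Q$ are
balanced, one can take $W=\sum_\Delta w_\Delta$.

\item
Over any field, the non-degenerate potential on $Q$ is unique up to right
equivalence if and only if $Q$ is acyclic.
\end{enumerate}
\end{thm}

This combines Theorem~\ref{t:exist} and Theorem~\ref{t:unique}. In particular,
every quiver with three vertices and without loops and $2$-cycles has a
non-degenerate potential over every field (Corollary~\ref{c:three}).

To explain the title, identify the quivers without loops and $2$-cycles on the
vertices $1,\dots,n$ with the skew-symmetric integer matrices of size $n$.

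\begin{cor*}
Among the quivers whose matrix has entries in $[-N,N]$, a proportion of at least
$1-2n^2/\sqrt{N}$ are robust, have only balanced triangles, and have the
following properties over every field.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
The potential $\sum_\Delta w_\Delta$ is non-degenerate.

\item
A potential is non-degenerate as soon as no $2$-cycle is left by any sequence of
at most two mutations.
\end{enumerate}
\end{cor*}

These results do not solve the problem for all quivers. The density is taken
with the number of vertices fixed and the multiplicities large, and our method
does not apply directly to sparse quivers such as $X_7$. Some restriction is
unavoidable in a statement that holds over all fields: over each finite field
there is an abundant quiver with no non-degenerate potential
(Example~\ref{ex:finite}).

Let us indicate where the ingredients come from. The combinatorial part of the
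proof of Theorem~\ref{t:A} adapts Warkentin's theory of
\emph{forks}~\cite{Warkentin14}; see also the ascents and descents of Fomin and
Neville~\cite{FN23}. The compatibility of mutation with restriction is due to
Labardini-Fragoso~\cite{Labardini09}. On a triangle, mutation acts on cubic
terms by the castling transform of Sato and Kimura~\cite{SK77}, which is a
reflection functor~\cite{BGP73} in disguise. The triangle with sides $2,2,2$ is
treated in~\cite{GLS16,Labardini09}, and potentials on the triangle with sides
$3,3,3$ occur in~\cite{dTVdB13}. The new point is that a mutation outside a
triangle either leaves its potential unchanged or destroys all its oriented
cycles. Hence the terms coming from different triangles never have to be
compared.

The paper is arranged as follows. Section~\ref{sec:prelim} collects what we need
on mutations and restrictions. In Section~\ref{sec:local} we prove
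Theorem~\ref{t:A}. Section~\ref{sec:triangle} classifies the non-degenerate
potentials on a triangle and constructs examples. In Section~\ref{sec:global} we
put the two parts together and discuss the hypotheses.

\section{Mutations and restrictions}
\label{sec:prelim}

\subsection{Preliminaries}

We follow~\cite{DWZ08}. Throughout, $K$ is an arbitrary field, quivers are
finite and have no loops, and paths are composed from left to right. A quiver is
\emph{$2$-acyclic} if it has no $2$-cycles. We write $\wh{KQ}$ for the complete
path algebra of $Q$ and $\fm$ for its arrow ideal.

A \emph{potential} is a possibly infinite linear combination of cycles of length
at least two, taken up to rotation of the cycles. Its components of length two
and three are its \emph{quadratic} and \emph{cubic terms}. A \emph{right
equivalence} is an isomorphism of complete path algebras which fixes the
vertices and takes one potential to the other. A quiver with potential is
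\emph{reduced} if its quadratic term is zero. It is \emph{trivial} if the
potential is quadratic and pairs the arrows $i \to j$ perfectly with the arrows
$j \to i$, for all $i,j$. Up to right equivalence, any quiver with potential is
the direct sum of a reduced one and a trivial one, and both summands are
unique~\cite[Theorem~4.6]{DWZ08}.

Let $Q$ be $2$-acyclic and let $k$ be a vertex. The \emph{pre-mutation} of
$(Q,W)$ at $k$ has a new arrow $[\alpha\beta]$ for each path $\alpha\beta$ of
length two through $k$, and each arrow $\alpha$ incident to $k$ is replaced by
its reverse $\alpha^*$. Its potential is
\[
\wt{W}=[W]+\sum_{\alpha,\beta} [\alpha\beta]\beta^*\alpha^* ,
\]
where $[W]$ is obtained by writing $[\alpha\beta]$ for each $\alpha\beta$ in
$W$. The \emph{mutation} $\mu_k(Q,W)$ is the reduced part of the pre-mutation.
The potential $W$ is \emph{non-degenerate} if every sequence of mutations
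produces a $2$-acyclic quiver. We shall use three facts.
\begin{itemize}
\item
Mutation is a well defined involution on right equivalence
classes~\cite[Theorems~5.2 and~5.7]{DWZ08}. To test non-degeneracy it is
therefore enough to use \emph{non-backtracking} sequences, in which consecutive
vertices are distinct.

\item
If the quiver of $\mu_k(Q,W)$ is $2$-acyclic, it is the ordinary mutation
$\mu_k(Q)$~\cite[Proposition~7.1]{DWZ08}.

\item
The zero potential on an acyclic quiver is rigid, and hence
non-degenerate~\cite[Corollary~8.2]{DWZ08}.
\end{itemize}

\begin{lemma} \label{l:cubic}
Suppose that the quadratic term of a potential $S$ is $\sum_{p=1}^\rho u_pz_p$,
where the $u_p,z_p$ are $2\rho$ distinct arrows. Then the quiver of the reduced
part is obtained by deleting these arrows, and the cubic term of the reduced
part is obtained from that of $S$ by setting them to zero.
\end{lemma}
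\begin{proof}
By~\cite[Lemma~4.7]{DWZ08} there is an automorphism $\vphi$, with
$\vphi(\alpha)-\alpha \in \fm^2$ for all arrows $\alpha$, such that
$\vphi(S)=\sum_p u_pz_p+S'$ and $S' \in \fm^3$ involves none of the $u_p,z_p$.
The cubic terms of $\vphi(S)$ and $S$ differ by the cubic term of
$\sum_p \vphi(u_p)\vphi(z_p)$, and each cycle in the latter contains some $u_p$
or $z_p$.
\end{proof}

\subsection{Restrictions}

For a set $J$ of vertices, the \emph{restriction} $(Q,W)|_J$ consists of the full
subquiver on $J$ and the terms of $W$ that lie in it. The first part of the next
lemma is from~\cite{Labardini09}.

\begin{lemma} \label{l:restrict}
Let $Q$ be $2$-acyclic and let $k$ be a vertex.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:inside}
If $k \in J$, then $\mu_k(Q,W)|_J$ is right equivalent to
$\mu_k\bigl((Q,W)|_J\bigr)$. In particular, any restriction of a non-degenerate
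potential is non-degenerate.

\item \label{it:outside}
If $k \notin J$ and there is no path $i \to k \to j$ with $i,j \in J$, then
$\mu_k(Q,W)|_J$ is right equivalent to $(Q,W)|_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
A right equivalence preserves the closed ideal generated by the vertices outside
$J$, so it induces a right equivalence of the restrictions. Restriction also
preserves direct sums and the properties of being reduced and of being trivial.
By the uniqueness of the splitting, it commutes with taking the reduced part.

It remains to restrict the pre-mutation. In case~\eqref{it:inside}, an arrow
$[\alpha\beta]$ has both ends in $J$ exactly when $\alpha$ and $\beta$ do, so we
get the pre-mutation of $(Q,W)|_J$. In case~\eqref{it:outside}, no new arrow has
both ends in $J$, so we get $(Q,W)|_J$, which is reduced.
\end{proof}

\subsection{Triangles}

Consider a triangle with sides $a,b,c$, and mutate it at the vertex opposite the
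side $c$. If $ab>c$, the result is a triangle with sides $a,b,ab-c$, and
otherwise it is acyclic. A triangle is \emph{cluster-cyclic} if every quiver in
its mutation class is a triangle. By the theorem of Beineke, Br\"ustle and
Hille~\cite{BBH11}, this happens if and only if $a,b,c \geq 2$ and the
inequality~\eqref{e:markov} holds. Thus a robust quiver is an abundant quiver
all of whose triangles are cluster-cyclic.

We say that the side $c$ is \emph{ascending} if $ab-c \geq \max(a,b)$.

\begin{lemma} \label{l:sides}
Consider a triangle with sides $a,b,c \geq 2$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:small}
If $c \leq \max(a,b)$, then the side $c$ is ascending.

\item \label{it:balanced}
The triangle is balanced if and only if all its sides are ascending. In this
case it is cluster-cyclic.

\item \label{it:descend}
If the triangle is cluster-cyclic, it becomes balanced after finitely many
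mutations, each at the vertex opposite a largest side.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\eqref{it:small} holds since $ab \geq 2\max(a,b)$. For the other parts,
assume that $a \leq b \leq c$. By~\eqref{it:small}, all the sides are ascending
if and only if $ab-c \geq b$, which is the condition of being balanced. The left
hand side of~\eqref{e:markov} is convex in $c$, and it takes the value
$a^2-(a-2)b^2$ at both $c=b$ and $c=(a-1)b$. This value is $4$ for $a=2$ and at
most $0$ for $a \geq 3$, proving~\eqref{it:balanced}. Finally, if the triangle is
not balanced then $ab-c<b \leq c$, so the mutation decreases the sum of the
sides.
\end{proof}

\section{Reduction to the triangles}
\label{sec:local}

\subsection{Receding pairs}

A mutation of a robust quiver need not be robust, because mutating an acyclic
triple at its middle vertex creates a triangle which is not cluster-cyclic. We
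keep track of these triangles by remembering the last vertex used. Below,
$i \to j$ means that there is at least one arrow from $i$ to $j$.

\begin{defn} \label{def:receding}
Let $r$ be a vertex of an abundant quiver $Q$. The pair $(Q,r)$ is
\emph{receding} if:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item \label{it:R1}
whenever $i \to r \to j$, also $j \to i$;

\item \label{it:R2}
each triangle which is not cluster-cyclic contains $r$, and its side opposite
$r$ is at least as large as the other two.
\end{enumerate}
\end{defn}

A fork in the sense of~\cite{Warkentin14}, together with its point of return, is
a receding pair. The difference is that we allow cluster-cyclic triangles away
from $r$.

For a vertex $k$ of an abundant quiver, the other vertices split into the two
sets $I^-=\{i : i \to k\}$ and $I^+=\{j : k \to j\}$.

\begin{lemma} \label{l:receding}
Assume either that $Q$ is robust and $k$ is any vertex, or that $(Q,r)$ is
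receding and $k \neq r$. Then:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:split}
Any three vertices different from $k$ that meet both $I^-$ and $I^+$ span an
acyclic subquiver of $\mu_k(Q)$.

\item \label{it:again}
The pair $(\mu_k(Q),k)$ is receding.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i \in I^-$ and $j \in I^+$. Denote by $a$, $b$ and $c$ the numbers of arrows
of $Q$ between $i$ and $k$, between $k$ and $j$, and between $i$ and $j$. We
claim that $\mu_k(Q)$ has $c' \geq 2$ arrows from $i$ to $j$, and that the
resulting triangle on $\{i,j,k\}$ is cluster-cyclic or satisfies
$c' \geq \max(a,b)$. There are three cases.

If $i \to j$ in $Q$, then $c'=ab+c$. If $\{i,j,k\}$ is a cluster-cyclic triangle
of $Q$, then so is its mutation, and its sides are at least $2$. Otherwise
$\{i,j,k\}$ is a triangle which is not cluster-cyclic, so we are under the second
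assumption and $r \in \{i,j\}$. The side opposite $r$ is $a$ or $b$, hence
$c \leq \max(a,b)$, and $c'=ab-c \geq \max(a,b)$ by
Lemma~\ref{l:sides}\eqref{it:small}. This proves the claim.

The mutation does not change the arrows inside $I^-$ or inside $I^+$. So
$\mu_k(Q)$ is abundant, and all its arrows between $I^-$ and $I^+$ go from $I^-$
to $I^+$. This gives~\eqref{it:split}, as well as condition~\eqref{it:R1} for the
pair $(\mu_k(Q),k)$.

We check condition~\eqref{it:R2}. For the triangles containing $k$ it is given by
the claim. By~\eqref{it:split}, any other triangle of $\mu_k(Q)$ lies inside
$I^-$ or inside $I^+$, so it is also a triangle of $Q$. Suppose that it is not
cluster-cyclic. Then we are under the second assumption and it has the form
$u \to r \to v \to u$. If $k \to r$ in $Q$, then condition~\eqref{it:R1} for the
path $k \to r \to v$ gives $v \to k$, so $r \in I^+$ and $v \in I^-$. If
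$r \to k$, then the same condition for $u \to r \to k$ gives $k \to u$, so
$r \in I^-$ and $u \in I^+$. In both cases the triangle meets both sets, a
contradiction.
\end{proof}

\subsection{Local non-degeneracy}

Call a potential on a $2$-acyclic quiver \emph{locally non-degenerate} if its
restriction to each triangle is non-degenerate. As the other triples of vertices
span acyclic quivers, its restriction to any three vertices is then
non-degenerate.

\begin{prop} \label{p:step}
Let $Q$ and $k$ be as in Lemma~\ref{l:receding} and let $W$ be a locally
non-degenerate potential on $Q$. Then the quiver of $\mu_k(Q,W)$ is $\mu_k(Q)$,
and its potential is locally non-degenerate.
\end{prop}
\begin{proof}
We may assume that $Q$ has at least three vertices. If $J$ is a triple containing
$k$, then $\mu_k(Q,W)|_J$ is non-degenerate by
Lemma~\ref{l:restrict}\eqref{it:inside}, and in particular it is $2$-acyclic. Any
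two vertices lie in such a triple. Hence the quiver of $\mu_k(Q,W)$ is
$2$-acyclic, so it equals $\mu_k(Q)$.

Now let $J$ be a triangle of $\mu_k(Q)$ which does not contain $k$. By
Lemma~\ref{l:receding}\eqref{it:split}, it lies inside $I^-$ or inside $I^+$.
By Lemma~\ref{l:restrict}\eqref{it:outside}, $\mu_k(Q,W)|_J$ is right equivalent
to $(Q,W)|_J$, which is non-degenerate.
\end{proof}

\begin{theorem} \label{t:local}
Let $W$ be a potential on $Q$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
If $Q$ is robust, then $W$ is non-degenerate if and only if it is locally
non-degenerate.

\item
If $(Q,r)$ is receding and $W$ is locally non-degenerate, then no
non-backtracking sequence of mutations whose first vertex differs from $r$ leaves
a $2$-cycle.
\end{enumerate}
\end{theorem}
\begin{proof}
A non-degenerate potential is locally non-degenerate by
Lemma~\ref{l:restrict}\eqref{it:inside}. Conversely, assume that $W$ is locally
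non-degenerate and let $k_1,k_2,\dots$ be a non-backtracking sequence, with
$k_1 \neq r$ in the second case. By induction on $t$, using
Lemma~\ref{l:receding}\eqref{it:again} and Proposition~\ref{p:step}, the quiver
obtained after $t \geq 1$ mutations forms a receding pair with $k_t$ and carries
a locally non-degenerate potential. In particular it is $2$-acyclic.
\end{proof}

\section{Potentials on a triangle}
\label{sec:triangle}

\subsection{Mutation of the cubic term}

Let $X,Y,Z$ be the spaces spanned by the three sets of parallel arrows of a
triangle, and let $a,b,c$ be their dimensions, not necessarily in increasing
order. The cubic term of a potential is a tensor $w \in X \otimes Y \otimes Z$.
The cubic terms of right equivalent potentials are \emph{isomorphic}, that is,
they lie in one orbit of $\GL(X) \times \GL(Y) \times \GL(Z)$. All the notions
below are symmetric in the three factors.

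Write $w_Z \colon Z^* \to X \otimes Y$ for the map defined by $w$, and $L_Z$ for
its image. Thus $L_Z$ is spanned by the cyclic derivatives of $w$ with respect to
the arrows in $Z$.

\begin{defn}
Assume that $w_Z$ is injective and let $Z'=(X \otimes Y)/L_Z$. The
\emph{castling} of $w$ at $Z$ is the tensor
$\cs_Z(w) \in X^* \otimes Y^* \otimes Z'$ given by the projection
$X \otimes Y \to Z'$. If $w_Z$ is not injective, the castling is \emph{not
defined}.
\end{defn}

Castling replaces the subspace $L_Z$ by its annihilator in $X^* \otimes Y^*$.
Hence castling twice at the same factor gives back $w$, up to isomorphism.

\begin{lemma} \label{l:castling}
Let $W$ be a potential with cubic term $w$ on a triangle $Q$ with $ab>c$, and let
$k$ be the vertex opposite $Z$. Then $\mu_k(Q,W)$ is $2$-acyclic if and only if
$\cs_Z(w)$ is defined. In this case its cubic term is isomorphic to $\cs_Z(w)$.
\end{lemma}
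\begin{proof}
The new arrows $[xy]$ of the pre-mutation span $X \otimes Y$ and are
anti-parallel to the arrows of $Z$. A cycle of $Q$ has length $3l$ for some $l$,
and it becomes a cycle of length $2l$ in $[W]$. So the quadratic term of $\wt{W}$
is $w \in (X \otimes Y) \otimes Z$, and its cubic term is $\sum [xy]y^*x^*$, which
is the identity map of $X \otimes Y$.

Let $\rho$ be the rank of $w_Z$. After a linear change of arrows we have
$w=\sum_{p=1}^\rho u_pz_p$, where the arrows $u_p$ form a basis of $L_Z$. By
Lemma~\ref{l:cubic}, the reduced part keeps $ab-\rho>0$ arrows of $X \otimes Y$
and $c-\rho$ arrows of $Z$. It is therefore $2$-acyclic exactly when $\rho=c$. By
the same lemma, its cubic term is the identity of $X \otimes Y$ followed by the
projection modulo $L_Z$.
\end{proof}

The inequality $ab>c$ holds at every vertex of every quiver in the mutation class
of a cluster-cyclic triangle. We deduce the following.

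\begin{cor} \label{c:castling}
A potential on a cluster-cyclic triangle is non-degenerate if and only if every
finite sequence of castlings of its cubic term is defined.
\end{cor}

\subsection{Regular tensors}

We recall some classical facts on the Kronecker quiver with $m \geq 2$ arrows,
valid over any field~\cite{BGP73,DR76}. Dimension vectors list the source first.
Define a strictly increasing sequence by $s_0=0$, $s_1=1$ and
$s_{t+1}=ms_t-s_{t-1}$.

For each $t \geq 1$ there is a unique indecomposable representation $I_t$ with
dimension vector $(s_t,s_{t-1})$. These are the indecomposable
\emph{preinjective} representations, and their duals, with dimension vectors
$(s_{t-1},s_t)$, are the indecomposable \emph{preprojective} ones. A
representation is \emph{regular} if it has no summand of either kind. Extensions
of regular representations are regular.

A representation is a linear map $U \to V^m$, and this map is injective if and
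only if $I_1$ is not a summand. The \emph{reflection functor} $\sigma$ sends it to
the representation with source $V$ whose target is the cokernel of this map. It
kills $I_1$ and takes $I_{t+1}$ to $I_t$. It takes any other indecomposable to an
indecomposable, which is preprojective or regular according as the original one
is.

Assume from now on that $a,b,c \geq 2$. A tensor $w$ gives a map
$w_Y \colon Y^* \to X \otimes Z$. After choosing a basis of $X$, this is a
representation $M_X(w)$ of the Kronecker quiver with $a$ arrows, with source
$Y^*$ and target $Z$. Exchanging $Y$ and $Z$ replaces it by its dual. The choice
of basis affects neither its endomorphism algebra nor the dimension vectors of
its indecomposable summands.

\begin{defn}
A tensor $w$ is \emph{regular} if the representations $M_X(w)$, $M_Y(w)$ and
$M_Z(w)$ are all regular.
\end{defn}

\begin{lemma} \label{l:reflect}
Let $w \in X \otimes Y \otimes Z$.
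\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:alternate}
The sequence of $t$ castlings at $Y,Z,Y,\dots$ is defined if and only if none of
$I_1,\dots,I_t$ is a summand of $M_X(w)$. The sequence at $Z,Y,Z,\dots$ is defined
if and only if none of their duals is a summand.

\item \label{it:keep}
If $M_X(w)$ is regular, then the castlings at $Y$ and at $Z$ are defined, and for
each of them the representation attached to the first factor is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
The castling at $Y$ is defined if and only if $I_1$ is not a summand of $M_X(w)$.
In this case, comparing the definitions shows that $M_{X^*}(\cs_Y(w))$, read with
source $Z$, is $\sigma M_X(w)$. The statements for $Y$ follow from the properties
of $\sigma$, and those for $Z$ follow by duality.
\end{proof}

The next lemma says that a largest factor imposes no condition of its own.

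\begin{lemma} \label{l:largest}
If $c \geq \max(a,b)$ and the maps $w_X$ and $w_Y$ are injective, then $M_Z(w)$ is
regular. In particular, if $c \geq \max(a,b)$ and $M_X(w)$, $M_Y(w)$ are regular,
then $w$ is regular.
\end{lemma}
\begin{proof}
The representation $M_Z(w)$ has dimension vector $(a,b)$, and the injectivity of
$w_X$ and $w_Y$ means that it has no simple summand. Here $s_2=c$ and
$s_3=c^2-1>c$. So an indecomposable summand which is not regular must have
dimension vector $(c,1)$ or $(1,c)$. In the first case $a=c$, and the
complementary summand has dimension vector $(0,b-1)$. It is a non-zero sum of
simple representations, a contradiction. The second case is dual. The last
assertion follows, since the regularity of $M_X(w)$ and $M_Y(w)$ implies that
$w_Y$ and $w_X$ are injective.
\end{proof}

\begin{theorem} \label{t:triangle}
A potential on a balanced triangle is non-degenerate if and only if its cubic
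term is regular.
\end{theorem}
\begin{proof}
We use Corollary~\ref{c:castling}. If all the sequences of castlings are defined,
then $w$ is regular by Lemma~\ref{l:reflect}\eqref{it:alternate}.

For the converse, suppose that $w$ is regular and that the side $c=\dim Z$ is
ascending. By Lemma~\ref{l:reflect}\eqref{it:keep}, $w'=\cs_Z(w)$ is defined and
the representations attached to its factors $X^*$ and $Y^*$ are regular. Its third
factor has dimension $ab-c \geq \max(a,b)$, so $w'$ is regular by
Lemma~\ref{l:largest}. Moreover, the sides $a$ and $b$ of the new triangle are
ascending by Lemma~\ref{l:sides}\eqref{it:small}.

All three sides of a balanced triangle are ascending. By induction, each step of a
non-backtracking sequence is the castling of a regular tensor at an ascending
side, and so it is defined.
\end{proof}

Together with Lemma~\ref{l:sides}\eqref{it:descend}, this describes the
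non-degenerate potentials on any cluster-cyclic triangle. The castlings that lead
to a balanced triangle must be defined, and their result must be regular.

\subsection{Explicit regular tensors}

In this subsection $2 \leq a \leq b \leq c \leq (a-1)b$. Consider the array with
rows $i \in \bZ/a\bZ$ and columns $0 \leq j<b$, and its subset
\[
S=\{(j+t,j) \,:\, t \geq 0,\ 0 \leq j<b,\ tb+j<c\} .
\]
Only the values $t \leq a-2$ occur, so $S$ has $c$ elements. Indexing the basis of
$Z$ by $S$, we can write the tensor~\eqref{e:wDelta} as
\[
w_\Delta=\sum_{(i,j) \in S} x_i \otimes y_j \otimes z_{ij} .
\]

\begin{prop} \label{p:explicit}
The tensor $w_\Delta$ is regular over every field.
\end{prop}
\begin{proof}
The set $S$ contains all the cells $(j,j)$ and none of the cells $(j-1,j)$. Since
$b \geq a$, each of these two families meets every row and every column. Hence
every row and every column meets both $S$ and its complement.

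The representation $M_X(w_\Delta)$ is the direct sum of the subrepresentations
$N_j$ generated by the dual basis vectors $y_j^*$. Each $N_j$ is indecomposable,
with dimension vector $(1,s)$, where $s$ is the number of cells of $S$ in column
$j$. We have $0<s<a$, whereas an indecomposable with one-dimensional source which
is not regular has dimension vector $(1,0)$ or $(1,a)$. So $M_X(w_\Delta)$ is
regular. The same argument with the rows applies to $M_Y(w_\Delta)$, and we
conclude by Lemma~\ref{l:largest}.
\end{proof}

\begin{prop} \label{p:second}
Over every field there is a regular tensor in $X \otimes Y \otimes Z$ which is not
isomorphic to $w_\Delta$.
\end{prop}
\begin{proof}
If $b=2$, then $a=b=c=2$. Take
$w=x_0 \otimes y_0 \otimes z_1+x_0 \otimes y_1 \otimes z_0
+x_1 \otimes y_0 \otimes z_0$.
The maps $w_X,w_Y,w_Z$ are injective, so $w$ is regular by Lemma~\ref{l:largest}.
The representation $M_X(w)$ is given by a Jordan block of size two, so it is
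indecomposable, unlike $M_X(w_\Delta)$.

Now let $b \geq 3$. Put $j=1$ if $a \geq 3$ and $j=2$ if $a=2$, and let $i$ be the
class of $j$ in $\bZ/a\bZ$. Then $(i,j) \in S$ and $(-1,0) \notin S$, and these
two cells lie in different rows and different columns. Take
\[
w=w_\Delta+x_{-1} \otimes y_0 \otimes z_{ij} .
\]
There is an exact sequence
\begin{equation} \label{e:extension}
0 \to N_j \to M_X(w) \to \bigoplus_{l \neq j} N_l \to 0 ,
\end{equation}
so $M_X(w)$ is regular. A similar sequence for the row $i$ shows that $M_Y(w)$ is
regular. By Lemma~\ref{l:largest}, $w$ is regular.

The arrow $x_{-1}^*$ kills the generator of $N_0$. If~\eqref{e:extension} were
split, it would kill some vector $y_0^*+\lambda y_j^*$ of $M_X(w)$. But the
coefficient of $z_{ij}$ in the image of this vector is $1$, since $i \neq -1$. So
the sequence does not split. The middle term of a non-split exact sequence has an
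endomorphism algebra of smaller dimension than that of the direct sum of the end
terms. Hence $\dim \End M_X(w)<\dim \End M_X(w_\Delta)$, and the two tensors are
not isomorphic.
\end{proof}

\section{Potentials on robust quivers}
\label{sec:global}

\subsection{Existence and openness}

Every $3$-cycle of a $2$-acyclic quiver lies in a unique triangle. The space of
cubic potentials is therefore the direct sum of the spaces $X \otimes Y \otimes Z$
over all the triangles. The components can be chosen independently, even for
triangles that share arrows.

\begin{theorem} \label{t:exist}
A robust quiver has a cubic potential with integer coefficients which is
non-degenerate over every field. If all its triangles are balanced, then
$\sum_\Delta w_\Delta$ is such a potential.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:local} it suffices to treat one cluster-cyclic triangle. If it is
balanced, use Proposition~\ref{p:explicit} and Theorem~\ref{t:triangle}.

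By Lemma~\ref{l:sides}\eqref{it:descend}, it remains to show that the existence of
such a potential is preserved by a mutation of the triangle. Let $w$ be an integral
tensor which is non-degenerate over every field. The map $w_Z$ of free
$\bZ$-modules is injective modulo every prime, so it is injective with free
cokernel. Hence $\cs_Z(w)$ is an integral tensor, and its formation commutes with
extension of scalars to any field. By Corollary~\ref{c:castling}, it is
non-degenerate over every field.
\end{proof}

\begin{cor} \label{c:three}
Every $2$-acyclic quiver with three vertices has a non-degenerate potential over
every field.
\end{cor}
\begin{proof}
Such a quiver is either a cluster-cyclic triangle, and then it is robust, or it is
mutation equivalent to an acyclic quiver. In the second case, mutate the zero
potential.
\end{proof}

\begin{theorem} \label{t:open}
Let $Q$ be a robust quiver. There is an open subscheme $\mathcal{U}$ of the affine
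space over $\bZ$ of cubic potentials on $Q$ such that, over any field $K$, a
potential is non-degenerate if and only if its cubic term lies in
$\mathcal{U}(K)$.
\end{theorem}
\begin{proof}
Again it suffices to treat one cluster-cyclic triangle. Fix a sequence of mutations
that makes it balanced. Since $s_t \geq t$, the representation $I_t$ or its dual
can be a summand of a given representation only if $t$ is at most the dimension of
that representation. By Theorem~\ref{t:triangle} and
Lemma~\ref{l:reflect}\eqref{it:alternate}, a potential is therefore non-degenerate
if and only if each of finitely many sequences of castlings of its cubic term is
defined. These sequences depend only on the sides of the triangle.

We show by induction on the length that the locus where one sequence is defined is
open. The locus where $w_Z$ is injective is covered by the open sets on which a
given maximal minor of $w_Z$ is invertible. On such a set, the remaining basis
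vectors of $X \otimes Y$ give a basis of $Z'$, and the coordinates of $\cs_Z(w)$ in
this basis are regular functions. Now apply the induction hypothesis to
$\cs_Z(w)$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem} \label{t:unique}
Over any field, a robust quiver has a unique non-degenerate potential up to right
equivalence if and only if it is acyclic.
\end{theorem}
\begin{proof}
An acyclic quiver has only the zero potential. If an abundant quiver has an
oriented cycle, then a shortest one has length three, so there is a triangle
$\Delta$. Propositions~\ref{p:explicit} and~\ref{p:second} give two non-isomorphic
regular tensors on a balanced triangle in the mutation class of $\Delta$. Castling
is an involution on isomorphism classes, so they yield two non-isomorphic tensors
that are non-degenerate potentials on $\Delta$. Add to each of them a
non-degenerate cubic potential on every other triangle. The two sums are
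non-degenerate by Theorem~\ref{t:local}, and their restrictions to $\Delta$ are not
right equivalent.
\end{proof}

\begin{remark}
Suppose that $K$ is algebraically closed and that~\eqref{e:markov} is strict for
some triangle of a robust quiver. The left hand side of~\eqref{e:markov} is
invariant under mutation, so it is at most $0$ by the proof of
Lemma~\ref{l:sides}. The non-degenerate tensors on this triangle form a dense open
set of dimension $abc$, while their orbits have dimension at most
$a^2+b^2+c^2-2<abc$. So there are infinitely many right equivalence classes of
non-degenerate potentials.
\end{remark}

\subsection{Almost all quivers}

The criterion is simplest when the multiplicities are not too far apart.

\begin{prop} \label{p:two}
Let $m \geq 2$, and let $Q$ be a $2$-acyclic quiver in which any two vertices are
joined by at least $m$ and at most $m(m-1)$ arrows. Then $Q$ is robust and all its
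triangles are balanced. For a potential $W$ on $Q$, the following are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:nondeg}
$W$ is non-degenerate.

\item \label{it:twosteps}
No sequence of at most two mutations leaves a $2$-cycle.

\item \label{it:lines}
For each triangle and each choice of its factor $Z$, the map $w_Z$ is injective,
and $L_Z$ contains no subspace $x \otimes Y$ with $x \neq 0$ and no subspace
$X \otimes y$ with $y \neq 0$.
\end{enumerate}
\end{prop}
\begin{proof}
The sides $a \leq b \leq c$ of a triangle satisfy $c \leq m(m-1) \leq (a-1)b$. This
proves the first assertion, by Lemma~\ref{l:sides}\eqref{it:balanced}.

Clearly \eqref{it:nondeg} implies~\eqref{it:twosteps}. By Lemmas~\ref{l:restrict}
and~\ref{l:castling}, condition~\eqref{it:twosteps} implies that on each triangle
all the sequences of at most two castlings are defined. This last property is
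equivalent to~\eqref{it:lines}. Indeed, the castling of $\cs_Z(w)$ at $Y^*$ is
defined if and only if the map $Y \to \Hom(X,(X \otimes Y)/L_Z)$ is injective, and
its kernel consists of the $y$ with $X \otimes y \subseteq L_Z$.

Assume~\eqref{it:lines}. By Lemma~\ref{l:reflect}\eqref{it:alternate}, none of
$I_1$, $I_2$ and their duals is a summand of any of the three representations
attached to a triangle. The $I_t$ with $t \geq 3$ and their duals are too large to
be summands, because $s_3 \geq m^2-1>m(m-1)$. So the cubic term on each triangle is
regular, and \eqref{it:nondeg} follows from Theorems~\ref{t:triangle}
and~\ref{t:local}.
\end{proof}

\begin{proof}[Proof of the corollary in the introduction]
Let $m=\lceil \sqrt{N} \rceil+1$, so that $m(m-1) \geq N$. Proposition~\ref{p:two}
and Theorem~\ref{t:exist} apply to every matrix whose entries off the diagonal have
absolute value at least $m$. The proportion of the other matrices is at most
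\[
\binom{n}{2} \frac{2m-1}{2N+1} \leq \frac{n^2}{2} \cdot \frac{2\sqrt{N}+3}{2N}
\leq \frac{2n^2}{\sqrt{N}} . \qedhere
\]
\end{proof}

For these quivers, most potentials are non-degenerate even over $\bF_2$.

\begin{cor}
Let $Q$ be as in Proposition~\ref{p:two}, with $n$ vertices. The proportion of the
cubic potentials on $Q$ over $\bF_q$ that are degenerate is at most
$27\binom{n}{3}q^{-m}$.
\end{cor}
\begin{proof}
Fix a triangle and a factor $Z$, so that $ab-c \geq \max(a,b) \geq m$. The
probability that $w_Z$ is not injective is at most $q^{c-ab} \leq q^{-m}$. If
$X \otimes y \subseteq L_Z$, then $w_Z$ maps some $a$-dimensional subspace of $Z^*$
into $X \otimes y$. There are fewer than $q^b$ lines in $Y$ and fewer than
$4q^{a(c-a)}$ such subspaces, and each choice has probability $q^{-a^2(b-1)}$. The
total is at most $4q^{b-a(ab-c)} \leq 4q^{-(a-1)b} \leq 4q^{-m}$. Each triangle
contributes three events of the first kind and six of the second.
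\end{proof}

\begin{remark}
The Jacobian algebras of these potentials are usually infinite-dimensional. Chang
and Tang~\cite{CT26} show that a $2$-acyclic quiver with adjacency matrix $M$ has
no Jacobi-finite potential if $u^\top(I-\rho M^\top+\rho^2M) \leq 0$ for some
positive vector $u$ and some $0<\rho<1$. On a triangle with sides
$a \leq b \leq c$, take $\rho=1/2$ and let $u$ assign to each vertex the opposite
side. The condition becomes $ab \geq 4c$. It then also excludes Jacobi-finite
potentials on any quiver containing this triangle, since the Jacobian algebra of a
restriction is a quotient of the whole Jacobian algebra.
\end{remark}

\subsection{On the hypotheses}

Abundance cannot be omitted from Theorem~\ref{t:A}. An oriented $4$-cycle has no
triangles, but its zero potential leaves a $2$-cycle after mutating at two adjacent
vertices. The next example, which reflects the parameters of the canonical
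algebras, shows that the condition on the triangles cannot be omitted from
Theorem~\ref{t:exist}.

\begin{example} \label{ex:finite}
Let $R_s$ be the quiver with two arrows from a vertex $u$ to a vertex $v$, and with
paths $v \xrightarrow{\beta_i} p_i \xrightarrow{\gamma_i} u$ for $1 \leq i \leq s$.
The cubic term of a potential has the form $\sum_i \ell_i\beta_i\gamma_i$, where the
$\ell_i$ lie in the plane spanned by the arrows $u \to v$. The mutation at $p_i$
leaves no $2$-cycle only if $\ell_i \neq 0$. By Lemma~\ref{l:cubic}, its effect on
the other $\ell_j$ is to reduce them modulo $\ell_i$. A second mutation, at $p_j$,
thus leaves a $2$-cycle unless $\ell_i$ and $\ell_j$ are linearly independent.
Hence $R_s$ has no non-degenerate potential over $\bF_q$ when $s>q+1$.

For $s \geq 5$ the quiver $R_s$ contains a wild star as a full subquiver, so its
mutation class is infinite~\cite{BR06}. A connected quiver with an infinite
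mutation class is mutation equivalent to a fork~\cite{Warkentin14}, and forks are
abundant. So over each finite field there is an abundant quiver with no
non-degenerate potential.
\end{example}

\end{document}
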